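\documentclass[reqno,10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\vps}{\varepsilon}
\newcommand{\vho}{\varrho}
\newcommand{\vs}{\varsigma}

\begin{document}

\title[Steady shear flow of inelastic hard spheres]{Steady uniform shear flow of nearly elastic hard spheres: uniqueness and global stability}
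\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a sheared granular gas, viscous heating competes with the loss of energy in collisions. We study this balance for the spatially homogeneous Boltzmann equation for inelastic hard spheres, driven by an incompressible linear deformation which is not a rigid rotation. When the restitution coefficient $e$ lies above a threshold $e_0<1$, we prove that there is exactly one steady state of finite entropy with given mass and zero momentum. It attracts every solution whose initial datum has finite entropy and finite third moment, strongly in $L^1$ and exponentially fast in a weak norm. The threshold depends neither on the shear rate nor on the datum, which may be arbitrarily cold and arbitrarily far from a Maxwellian. As $e\to1$, the steady temperature satisfies
$$
\theta_e\sim\frac{3\sqrt{\pi}\,\varrho_0}{2(1-e^2)},
$$
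where $\varrho_0>0$ is the viscous heating constant of the elastic gas, and the rescaled steady state agrees to first order with the Hilbert expansion.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem}
A granular gas loses kinetic energy in every collision, so it stays agitated only if it is driven. The standard way to drive it is to shear it. In uniform shear flow the density is constant, the mean velocity at $x\in\R^3$ is $Ax$ for a constant matrix $A$, and the law $F=F(t,v)$ of the velocity relative to the mean does not depend on $x$. For smooth inelastic hard spheres, $F$ solves
\begin{equation}\label{F-eq}
\pa_tF-\na_v\cdot(AvF)=Q_e(F,F),\qquad F(0,v)=F_0(v).
\end{equation}
We assume throughout that
\begin{equation}\label{A-as}
{\rm tr}\,A=0,\qquad A+A^T\neq0.
\end{equation}
The main example is simple shear, where $Av$ is a nonzero multiple of $(v_2,0,0)$. If $A^2\ne0$, the mean flow has to be maintained by a body force.

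Let $e\in[1/2,1]$ be the restitution coefficient, and put $\vps=1-e^2$ and $a=(1+e)/4$. Two particles with relative velocity $u=v-v_*$ collide at rate $|u|$ and leave with velocities
$$
v'=v-a(u-|u|\si),\qquad v_*'=v_*+a(u-|u|\si),
$$
where $\si$ is uniformly distributed on $\S^2$. We write $\E$ for the average over $\si$, and $(\phi,h)=\int\phi\,dh$. The collision operator is defined by
\begin{equation}\label{Q-op}
(\phi,Q_e(f,f))=\frac12\iint T_e\phi\,f(dv)f(dv_*),\qquad
T_e\phi=|u|\,\E\{\phi(v')+\phi(v_*')-\phi(v)-\phi(v_*)\}.
\end{equation}
The function $T_e\phi$ is symmetric in $(v,v_*)$. It vanishes if $\phi$ is affine, and it equals $-\vps|u|^3/4$ if $\phi=|v|^2$. We also write $Q_e(f,f)=Q^+(f,f)-\nu_ff$, where
$$
(\phi,Q^+(f,g))=\iint|u|\,\E\phi(v')\,f(dv)g(dv_*),\qquad \nu_f(v)=\int|v-v_*|\,f(dv_*).
$$

The initial datum is taken in the class
$$
\CP=\Big\{F\geq0:\ \int F\,dv=1,\ \int vF\,dv=0,\ \int(|v|^3+|\log F|)F\,dv<\infty\Big\}.
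$$
The normalization of mass and momentum can always be achieved by a scaling and a translation. Each $F_0\in\CP$ gives a unique global solution, see Lemma \ref{wp-lem}. The problem is to decide whether heating and cooling select a single steady state, and whether every solution tends to it.

\subsection{Normalized solution}
Following Duan and Liu \cite{DL-hard}, we measure velocities in units of the thermal speed of the solution itself. Set
$$
\theta(t)=\frac13\int|v|^2F\,dv,\qquad \beta=\sqrt\theta,\qquad \al=\frac1\beta,\qquad
F(t,v)=\beta^{-3}G(s,\xi),\quad \xi=\frac v\beta,\quad \frac{ds}{dt}=\beta .
$$
Then $G$ has mass $1$, momentum $0$ and second moment $3$, and \eqref{F-eq} becomes the autonomous system
\begin{gather}
\pa_sG-\na_\xi\cdot(B\xi G)=Q_e(G,G),\qquad B=\al A+bI,\label{G-eq}\\
\frac{d}{ds}\log\beta=b:=-\frac\al3(\xi\cdot A\xi,G)-\vps\kappa(G),\qquad
\kappa(G)=\frac1{48}\iint|\xi-\xi_*|^3\,G(d\xi)G(d\xi_*).\label{b-eq}
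\end{gather}
Thus $\al$ is the shear rate per collision. It is an unknown of the problem, and it is large when the gas is cold.

\subsection{Expansion}
Let $\mu=(2\pi)^{-3/2}\exp(-|\xi|^2/2)$. For a measure $g$ define
$$
\CL_{e,g}\phi(\xi)=\int T_e\phi(\xi,\xi_*)\,g(d\xi_*),\qquad \CL=\CL_{1,\mu}.
$$
This is the adjoint of the linearized collision operator:
\begin{equation}\label{polar}
(\phi,Q_e(G_1,G_1)-Q_e(G_2,G_2))=(\CL_{e,g}\phi,G_1-G_2),\qquad g=\tfrac12(G_1+G_2).
\end{equation}
Let $\Pi$ be the orthogonal projection of $L^2(\mu)$ onto ${\rm span}\{1,\xi,|\xi|^2\}$. It is classical (cf.~\cite[Chapter 7]{CIP}) that $\CL$ is self-adjoint on $L^2(\mu)$, that $\CL\Pi=0$, and that for some $\la_1>0$
\begin{equation}\label{gap}
-(\phi\,\CL\phi,\mu)\geq\la_1\|\phi\|^2_{L^2(\mu)}\quad\text{whenever }\Pi\phi=0.
\end{equation}
By \eqref{A-as}, the function $\xi\cdot A\xi$ is nonzero and is annihilated by $\Pi$. We may therefore define $\chi$ and two positive constants by
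\begin{equation}\label{chi-def}
-\CL\chi=\xi\cdot A\xi,\quad\Pi\chi=0,\qquad
\vho_0=\frac13(\chi\,\xi\cdot A\xi,\mu),\qquad \kappa_0=\kappa(\mu)=\frac{2}{3\sqrt\pi}.
\end{equation}
If $\al$ and $\vps$ are small, the Hilbert expansion of \eqref{G-eq} formally gives
$$
G\approx\mu(1-\al\chi),\qquad \frac{d}{ds}\log\beta\approx\vho_0\al^2-\kappa_0\vps .
$$
For $\vps=0$ this is the heating law of \cite{JNV,DL-hard,Ke}. For $\vps>0$ it has the stable rest point
$$
\al_*=(\kappa_0\vps/\vho_0)^{1/2}.
$$
The approximation has no meaning for a cold gas, so it does not rule out other steady states or a collapse to $\de_0$.

\subsection{Main result}
Put $w(\xi)=(1+|\xi|^2)^{1/2}$. For an integer $k\geq3$, let $X_k$ be the space of $C^2$ functions with locally Lipschitz second derivatives such that
$$
\|\phi\|_k=\|w^{-k}\phi\|_{L^\infty}+\|w^{-k}D^3\phi\|_{L^\infty}<\infty .
$$
We compare measures in the dual norm $\|h\|_*=\sup\{(\phi,h):\|\phi\|_5\leq1\}$. It controls all polynomial moments up to order five, in particular the temperature and the stress tensor.

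\begin{theorem}\label{mth}
Assume \eqref{A-as}. There is $e_0\in(1/2,1)$, depending only on $A/|A|$, such that the following holds for every $e\in(e_0,1)$.

{\rm(i)} Equation \eqref{F-eq} has exactly one steady solution $F_e$ in $\CP$, and $F_e\in L^2(\R^3)$. If $A$ is nilpotent, as in simple shear, then $F_e$ and $\de_0$ are the only steady solutions among centered probability measures with finite third moment.

{\rm(ii)} For every $F_0\in\CP$, the solution of \eqref{F-eq} satisfies $\|F(t)-F_e\|_{L^1}\to0$ as $t\to\infty$, and
\begin{equation}\label{decay}
\|F(t)-F_e\|_*\leq C\exp\big(-\sqrt{\vho_0\kappa_0\vps}\;t\big),\qquad t\geq1,
\end{equation}
with a constant $C$ depending on $F_0$, $e$ and $A$.

{\rm(iii)} Let $\theta_e$ be the temperature of $F_e$ and let $G_e(\xi)=\theta_e^{3/2}F_e(\theta_e^{1/2}\xi)$. As $e\to1$,
\begin{equation}\label{expansion}
\theta_e=\frac{\vho_0}{\kappa_0\vps}\,(1+o(1)),\qquad
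(\psi,G_e)=\big(\psi,\mu(1-\theta_e^{-1/2}\chi)\big)+o(\sqrt\vps)
\end{equation}
for every $\psi\in C_c^\infty(\R^3)$ and every polynomial $\psi$ of degree at most three.
\end{theorem}

If $F$ solves \eqref{F-eq} and $c>0$, then $c^{-3}F(ct,v/c)$ solves it with $A$ replaced by $cA$. This is why the shear rate plays no role, and for simple shear $e_0$ is an absolute constant.

Under \eqref{A-as} alone, a restriction on $e$ is necessary. Fix $e<1$, let $J$ generate the rotations of the $(v_1,v_2)$ plane, and take $A=P^{-1}JP$ with $P={\rm diag}(1+\de,1,1)$. The drift preserves $q(v)=|Pv|^2$, while $T_eq\leq-\vps|u|^3/8$ if $\de>0$ is small. For this admissible $A$, every solution cools down to $\de_0$.

We do not know whether, in simple shear, the theorem extends to all $e\in(0,1)$. Our threshold comes from a compactness argument and is not explicit. The stability proved here concerns spatially homogeneous solutions only; for hydrodynamic perturbations see the formal analysis in \cite{Ga}.

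\subsection{Literature}
Uniform shear flow is a reference state in the rheology of granular gases. It has been studied extensively by moment closures, kinetic models and simulation; see for instance Jenkins--Richman \cite{JR}, Bobylev--Groppi--Spiga \cite{BGS} and Santos--Garz\'o--Dufty \cite{SGD}, where the balance between heating and cooling described above is discussed. We refer to Villani \cite{Vi} for the mathematical theory of granular gases.

For inelastic hard spheres, Bobylev--Gamba--Panferov \cite{BGP} obtained a priori tail estimates for steady states under several forcings, one of which is shear. Uniqueness in the nearly elastic regime was then proved by Mischler--Mouhot for the homogeneous cooling state \cite{MM1} and for a diffusive heat bath \cite{MM2}, together with stability. Uniqueness for a particle bath is due to Bisi--Ca\~nizo--Lods \cite{BCL}, and for viscoelastic spheres in a heat bath to Alonso--Lods \cite{AL}. These works are the closest to ours in the type of conclusion, but they do not cover shear. With shear, Cercignani \cite{Ce} computed moments for pseudo-Maxwellian grains, and Carrillo--Chan--Duan--Li \cite{CCDL} recently treated the inelastic equation for Maxwell molecules. For such kernels the second moments obey a closed system, which is not the case for hard spheres. We know of no earlier uniqueness or convergence theorem for sheared inelastic hard spheres.

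In the elastic case there is no steady state. Self-similar solutions for Maxwell molecules were studied in \cite{JNV1,BNV,DL-max}. For hard potentials, James--Nota--Vel\'azquez \cite{JNV} formally derived the heating law, and Duan--Liu \cite{DL-hard} and Kepka \cite{Ke} proved it for data near a Maxwellian, under weak shear or at high temperature.

\subsection{Strategies and ideas of the proof}
The starting point is the idea of \cite{DL-hard}. After scaling by the unknown thermal speed, $G-\mu$ carries no collision invariants and relaxes on the collision time scale, while $\beta$ moves slowly under the first Hilbert correction. Three further steps are needed here.

First, the shear drift and the inelasticity both lose a derivative, and we have no uniform regularity for the solution. We therefore estimate test functions instead of densities. A collision contracts the third derivatives of a test function on average, so a weighted $W^{3,\infty}$ bound can be coupled with the spectral gap \eqref{gap}. This is an adjoint version of the $L^\infty$--$L^2$ method of \cite{Guo,DL-hard}. The contraction is related to Tanaka's inequality and to the contractive metrics known for Maxwell molecules \cite{Ta,CT}. Adjoint Lipschitz estimates for hard spheres appear in Norris \cite{No}, and the interplay of a strong and a weak norm is that of Keller--Liverani \cite{KL}.

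Second, the restoring force on the temperature is of order $\vps\sim\al^2$, whereas the stress term in \eqref{b-eq} depends on $G$ at order $\al$. We remove the larger term by working with
\begin{equation}\label{Theta}
\Theta=\log\beta-\frac\al3(\chi,G).
\end{equation}
In the variables $(\Theta,G)$ the flow is contracting near $(\al_*,\mu)$.

Third, every solution must reach that neighborhood, for a value of $e$ fixed in advance. By the entropy identity of Gamba--Panferov--Villani \cite{GPV}, inelasticity creates at most $\log(1/e)$ units of $\int F\log F$ per collision. We show that, on average in time, a fixed amount per collision is dissipated unless the gas is hot and nearly Maxwellian. The argument is invariant under dilations of velocity, so it applies however cold the gas is.

\subsection{Notations}
The letters $C,c,\la$ denote positive constants which may depend on $A$. Unless stated otherwise they do not depend on $e$ or on the solution, and $D\lesssim D'$ means $D\leq CD'$. We write $M_k(f)=\int|v|^k\,df$, $w_*=w(\xi_*)$, and $L^1_k=L^1(w^k\,dv)$. The total variation of a measure is $\|\cdot\|_{L^1}$. Interpolation on unit balls gives, for every $\de>0$,
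\begin{equation}\label{interp}
\|\phi\|_k':=\sum_{j\leq2}\|w^{-k}D^j\phi\|_{L^\infty}\leq\de\|\phi\|_k+C_\de\|w^{-k}\phi\|_{L^\infty}.
\end{equation}
Finally, $\CG$ is the set of centered probability measures with $M_2=3$ and $M_8\leq K$. The constant $K\geq M_8(\mu)$ is fixed by Lemma \ref{wp-lem} in such a way that, for small $\vps$,
\begin{equation}\label{inG}
G\in\CG\quad\text{at every time $t\geq1$ at which }\al\leq1 .
\end{equation}

\subsection{Organization of the paper}
Section \ref{sec-lin} contains the estimates for the adjoint operator. In Section \ref{sec-heat} we show that every solution becomes hot and nearly Maxwellian. Theorem \ref{mth} is proved in Section \ref{sec-gl}. Basic estimates on the collision operator are given in Appendix \ref{sec-app}.

\section{$W^{3,\infty}$--$L^2$ estimate for the adjoint operator}\label{sec-lin}

We begin with two facts about $\CG$. For $g\in\CG$, Jensen's inequality gives $\nu_g\geq|\xi|$, and the triangle and H\"older inequalities give $\nu_g\geq\frac12M_1(g)\geq c$. Hence
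\begin{equation}\label{nu-low}
\nu_g\geq cw .
\end{equation}
Also, within $\CG$, weak convergence $g\to\mu$ is equivalent to $\|g-\mu\|_*\to0$. By the Arzel\`a--Ascoli theorem and the bound on $M_8$, it implies $(\phi,g-\mu)\to0$ uniformly on the unit ball of $X_6$.

The main result of this section is the following.

\begin{proposition}\label{lin-pro}
There are $\eta_0,\la,C>0$ with the following property. Let $G_1(s),G_2(s)\in\CG$ be weakly continuous, let $B(s)$ be continuous, and put $h=G_1-G_2$ and $g=\frac12(G_1+G_2)$. Suppose that $\vps+|B|+\|g-\mu\|_*\leq\eta_0$, and that
$$
\frac{d}{ds}(\phi,h)=(\CL_{e,g}\phi-B\xi\cdot\na\phi,h)+(\phi,S(s))
$$
for all $\phi\in C^1$ with $w^{-5}(|\phi|+|\na\phi|)$ bounded. Then
$$
\|h(s)\|_*\leq C\exp(-\la s)\|h(0)\|_*+C\int_0^s\exp(-\la(s-\tau))\|S(\tau)\|_*\,d\tau .
$$
\end{proposition}

We need three lemmas, in which $k\in\{3,4,5\}$.

\begin{lemma}\label{T-lem}
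For $\phi\in X_k$,
\begin{gather}
\sum_{j\leq2}|D_\xi^jT_e\phi|\lesssim(ww_*)^{k+1}\|\phi\|_k',\qquad
\|T_e\phi(\cdot,\xi_*)\|_{k+1}\lesssim w_*^{k+1}\|\phi\|_k,\label{T1}\\
|T_e\phi-T_1\phi|\lesssim\vps(ww_*)^{k+2}\|\phi\|_k.\label{T2}
\end{gather}
Suppose also that $\phi\in C^3$ and $\xi\neq\xi_*$, and let $\pa_n=n\cdot\na_\xi$ with $|n|=1$. Then
\begin{equation}\label{T3}
\Big|\pa_n^3T_e\phi+|u|\pa_n^3\phi(\xi)-|u|\,\E\big\{D^3\phi(\xi')[\pa_n\xi']^3+D^3\phi(\xi_*')[\pa_n\xi_*']^3\big\}\Big|\lesssim(ww_*)^k\|\phi\|_k'.
\end{equation}
\end{lemma}

\begin{proof}
Each of the points $p\in\{\xi,\xi_*,\xi',\xi_*'\}$ lies in the closed ball $D$ of center $\xi$ and radius $|u|$, and $|\pa_\xi^ip|\lesssim|u|^{1-i}$ for $i\geq1$. A derivative of order $j\leq3$ of $T_e\phi$ is a sum of averages of terms
$$
(\pa^{j_0}|u|)\,D^r\phi(p)[\pa^{j_1}p,\dots,\pa^{j_r}p],\qquad j_0+\dots+j_r=j,\quad j_1,\dots,j_r\geq1.
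$$
Such a term is bounded by $C|u|^{1+r-j}|D^r\phi(p)|$. This proves the first bound in \eqref{T1} for $|u|\geq1$.

Since $T_e$ annihilates affine functions, we may subtract from $\phi$ its first order Taylor polynomial at the point $\xi$ under consideration. Then $|D^r\phi(p)|\lesssim|u|^{2-r}M$ for $r\leq2$, where $M=\sup_D|D^2\phi|\lesssim(ww_*)^k\|\phi\|_k'$. Every term with $r\leq2$ is therefore $O(|u|^{3-j}M)$. This gives the first bound for $|u|\leq1$ and shows that $T_e\phi$ is $C^2$ across $u=0$.

The terms with $r=3$ are those displayed in \eqref{T3}, so \eqref{T3} holds. The second bound in \eqref{T1} follows, by mollification if $\phi\notin C^3$. Finally, replacing $e$ by $1$ moves $\xi'$ and $\xi_*'$ by $O(\vps|u|)$, which gives \eqref{T2}.
\end{proof}

\begin{lemma}\label{LY-lem}
There are $\ga_1<1$, $\rho>0$ and a weight $m=L+|\xi|^k$ with $L\geq1$ such that the following holds. Let $g\in\CG$ and $\phi\in X_k$, and set
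$$
Y=\|\phi/m\|_{L^\infty},\qquad X=\sup_{|n|=1}\|\pa_n^3\phi/m\|_{L^\infty}.
$$
Then, almost everywhere,
\begin{align}
|\pa_n^3\CL_{e,g}\phi+\nu_g\pa_n^3\phi|&\leq m\big(\ga_1\nu_gX+C\|\phi\|_k'\big),\label{LY3}\\
|\CL_{e,g}\phi+\nu_g\phi|&\leq m\Big(\ga_1\nu_gY+C\sup_{|\xi|\leq\rho}|\phi|\Big).\label{LY0}
\end{align}
\end{lemma}

\begin{proof}
Let $\ga<1$ be the constant of Lemma \ref{geo-lem} and put $\ga_1=(1+\ga)/2$. By \eqref{povzner},
\begin{equation}\label{pov-g}
\int|u|\,\E\{|\xi'|^k+|\xi_*'|^k\}\,g(d\xi_*)\leq\ga\nu_g|\xi|^k+C_1w^k .
\end{equation}
By \eqref{nu-low} we can fix $L$ so large that $C_1w^k\leq(\ga_1-\ga)\nu_gm$. Using also \eqref{cubes}, we obtain
$$
\int|u|\,\E\{m(\xi')|\pa_n\xi'|^3+m(\xi_*')|\pa_n\xi_*'|^3\}\,g(d\xi_*)\leq\ga\nu_gL+\ga\nu_g|\xi|^k+C_1w^k\leq\ga_1\nu_gm .
$$
Together with \eqref{T3} this gives \eqref{LY3} for smooth $\phi$. The general case follows by mollification.

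The left side of \eqref{LY0} is at most $\int|u|\,\E\{|\phi(\xi')|+|\phi(\xi_*')|+|\phi(\xi_*)|\}\,g(d\xi_*)$. By \eqref{pov-g} this is bounded by $(\ga\nu_g|\xi|^k+Cw^k)Y$, hence by $\ga_1\nu_gmY$ if $|\xi|\geq\rho_1$ and $\rho_1$ is large. Now let $|\xi|\leq\rho_1$. The region $|\xi_*|>\rho_2$ contributes at most $CY\int_{|\xi_*|>\rho_2}w_*^{k+1}\,dg$, which is below $\ga_1\nu_gmY$ if $\rho_2$ is large. In the remaining region, $\phi$ is evaluated only in the ball of radius $\rho=\rho_1+\rho_2$.
\end{proof}

To work with bounded operators we use the cutoff $\zeta_R=(1+w/R)^{-1}$, $R\geq1$. It satisfies $\zeta_R\nu_g\geq c_0>0$ for $g\in\CG$, and $|D^j\zeta_R|\lesssim w^{-1}$ for $1\leq j\leq3$, uniformly in $R$.

\begin{lemma}\label{dual-lem}
There are $\eta_0,\la,C>0$ with the following property. Let $g(\tau)\in\CG$ be weakly continuous and $B(\tau)$ continuous on $[0,\tau_1]$, with $\vps+|B|+\|g-\mu\|_*\leq\eta_0$, and let $R\geq1/\eta_0$. For every $\phi_0\in X_k$ with $\Pi\phi_0=0$, the problem
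\begin{equation}\label{dual}
\pa_\tau\phi=(I-\Pi)\CA\phi,\qquad\phi(0)=\phi_0,\qquad\CA=\zeta_R\CL_{e,g}-B\xi\cdot\na,
\end{equation}
has a solution with $\Pi\phi=0$ and $\|\phi(\tau)\|_k\leq C\exp(-\la\tau)\|\phi_0\|_k$.
\end{lemma}

\begin{proof}
By \eqref{T1}, the operators $\zeta_R\CL_{e,g}$ and $\Pi\CA$ are bounded on $X_k$, and the flow of $B\xi\cdot\na$ preserves $X_k$. Picard iteration along characteristics therefore gives a solution which is bounded in $X_k$, and $\Pi\phi=0$ is preserved.

In this proof $\vs$ denotes quantities which tend to zero with $\eta_0$, and $C$ does not depend on $\eta_0$. We have $(\CL_{1,g}-\CL)\phi(\xi)=(T_1\phi(\xi,\cdot),g-\mu)$. H\hspace{0pt}ence \eqref{T1}, \eqref{T2} and the remark following \eqref{nu-low} give
\begin{equation}\label{small}
\|(\CA-\CL)\phi\|_{L^2(\mu)}\leq\vs\|\phi\|_k,\qquad \|\Pi\CA\phi\|_k=\|\Pi(\CA-\CL)\phi\|_k\leq\vs\|\phi\|_k .
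\end{equation}
Let $X,Y$ be as in Lemma \ref{LY-lem}, and put $N=X+Y$ and $Z=\|\phi\|_{L^2(\mu)}$. By polarization, $N$ is equivalent to $\|\phi\|_k$. For any such quantity write $N^*=\sup_{\tau\leq\tau_1}\exp(\la\tau)N(\tau)$.

Apply $\pa_n^3$ to \eqref{dual}. The commutator with the drift is $-3D^3\phi[Bn,n,n]$. The commutator with $\zeta_R$ is $O(m\|\phi\|_k')$ by \eqref{T1}. Thus \eqref{LY3} and \eqref{small} yield
$$
\big|(\pa_\tau+B\xi\cdot\na+\zeta_R\nu_g)\pa_n^3\phi\big|\leq m\big(\ga_1\zeta_R\nu_gX+C\|\phi\|_k'+\vs N\big).
$$
We integrate along characteristics, using $\zeta_R\nu_g\geq c_0$ and $|B\xi\cdot\na m|\leq C\eta_0m$. This gives
$$
X^*\leq X(0)+\frac{\ga_1c_0}{c_0-\la-C\eta_0}\,X^*+C(\|\phi\|_k')^*+\vs N^* .
$$
For small $\la$ and $\eta_0$, the coefficient of $X^*$ on the right is at most $(1+\ga_1)/2$. Using \eqref{interp}, we get
\begin{equation}\label{NY}
N^*\lesssim N(0)+Y^* .
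\end{equation}
The same integration with \eqref{LY0} in place of \eqref{LY3} gives
$$
Y^*\lesssim N(0)+\Big(\sup_{|\xi|\leq\rho}|\phi|\Big)^*+\vs N^* .
$$
On a ball, $\sup|\phi|\leq\de N+C_\de Z$ for every $\de>0$. Combining this with \eqref{NY} we find $N^*\lesssim N(0)+Z^*$.

Finally, \eqref{gap} and \eqref{small} imply $\frac12(Z^2)'\leq-\la_1Z^2+\vs NZ$. If $\la\leq\la_1/2$, then $Z^*\lesssim N(0)+\vs N^*$. For small $\eta_0$ we conclude that $N^*\lesssim N(0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lin-pro}]
Fix $s$. The measure $h$ annihilates the range of $\Pi$ at all times, so it suffices to test $h(s)$ with $\phi_0\in X_5$ such that $\Pi\phi_0=0$. Solve \eqref{dual} with coefficients $g(s-\tau)$ and $B(s-\tau)$, and differentiate $(\phi(s-\tau),h(\tau))$ in $\tau$. The term containing $\Pi$ drops out, and we obtain
$$
(\phi_0,h(s))=(\phi(s),h(0))+\int_0^s\Big\{(\phi(s-\tau),S(\tau))+\big((1-\zeta_R)\CL_{e,g(\tau)}\phi(s-\tau),h(\tau)\big)\Big\}\,d\tau .
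$$
The last pairing is $O(R^{-1}\|\phi_0\|_5)$, since $1-\zeta_R\leq w/R$ and $\int w^7d|h|\leq C$. Apply Lemma \ref{dual-lem} and let $R\to\infty$.
\end{proof}

We shall also need the regularity of $\chi$.

\begin{proposition}\label{chi-pro}
Let $\psi\in X_3$ with $\na\psi\in X_4$ and $\Pi\psi=0$. The solution $\phi\in L^2(\mu)$ of $-\CL\phi=\psi$, $\Pi\phi=0$, satisfies $\phi\in X_3$ and $\na\phi\in X_4$. Moreover,
\begin{equation}\label{cont}
\|(\CL_{e,g}-\CL)\phi\|_5\to0\quad\text{as }e\to1\text{ and }g\to\mu\text{ in }\CG .
\end{equation}
In particular this applies to $\phi=\chi$.
\end{proposition}

\begin{proof}
Let $k\in\{3,4\}$ and $\phi_0\in X_k$ with $\Pi\phi_0=0$. Take $e=1$, $g=\mu$ and $B=0$ in Lemma \ref{dual-lem}. The integral $\phi_R$ of the solution over $\tau\in(0,\infty)$ satisfies $-(I-\Pi)\zeta_R\CL\phi_R=\phi_0$ and $\|\phi_R\|_k\lesssim\|\phi_0\|_k$. Letting $R\to\infty$ along a locally convergent subsequence, we see that $\CL^{-1}$ is bounded on $X_k\cap\ker\Pi$. In particular $\phi\in X_3$.

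Write $\phi_y=\phi(\cdot+y)$ for $|y|\leq1$, and define $\psi_y$ and $\mu_y$ in the same way. Translation invariance gives $-\CL_{1,\mu_y}\phi_y=\psi_y$, so
$$
-\CL(\phi_y-\phi)=\psi_y-\psi+\CL_{1,\mu_y-\mu}\phi_y .
$$
The right side is $O(|y|)$ in $X_4$ by \eqref{T1}, and so is $\Pi(\phi_y-\phi)$. Hence $\|\phi_y-\phi\|_4=O(|y|)$, that is, $\na\phi\in X_4$.

It follows that $\phi\in C^3$. Thus $T_e\phi$ and $D_\xi^3T_e\phi$ are continuous in $(e,\xi,\xi_*)$ on $\{\xi\neq\xi_*\}$, and they are $O((ww_*)^4)$. Let $e_n\to1$, $g_n\to\mu$ and $\xi_n\to\xi$. Since $\mu$ has no atom at $\xi$, the integrals of these two functions against $g_n$ at the point $(e_n,\xi_n)$ converge to their integrals against $\mu$ at $(1,\xi)$. The convergence is therefore locally uniform in $\xi$. Large $\xi$ is controlled by the spare factor $w^{-1}$ in the norm of $X_5$.
\end{proof}

\section{Heating of an arbitrary gas}\label{sec-heat}

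The purpose of this section is to bring every solution into the range of Proposition \ref{lin-pro}.

\begin{proposition}\label{heat-pro}
For every $\eta\in(0,1)$ there is $\vps(\eta)>0$ with the following property. If $0<\vps\leq\vps(\eta)$ and $F_0\in\CP$, then at some time $t\geq1$
\begin{equation}\label{good}
\al\leq\eta\qquad\text{and}\qquad\|G-\mu\|_*\leq\eta .
\end{equation}
\end{proposition}

For a probability measure $F$ with finite first moment which is not a Dirac mass, define the incoming and outgoing collision fluxes on $\R^6$ by
$$
(\Psi,\Gamma)=\iint|u|\,\Psi(v,v_*)\,F(dv)F(dv_*),\qquad(\Psi,\Gamma^+)=\iint|u|\,\E\Psi(v',v_*')\,F(dv)F(dv_*).
$$
Both have total mass $\bar\nu=\iint|u|\,dF\,dF$, and $M_1\leq\bar\nu\leq2M_1$ if $F$ is centered. Put
$$
\Delta=\bar\nu^{-1}\|\Gamma^+-\Gamma\|_{L^1}.
$$
This number is invariant under dilations of $F$. Since $Q_e(F,F)$ is a marginal of $\Gamma^+-\Gamma$,
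\begin{equation}\label{Q-TV}
\|Q_e(F,F)\|_{L^1}\leq\bar\nu\Delta .
\end{equation}

\begin{lemma}\label{H-lem}
Let $F_0\in\CP$ and $H(F)=\int F\log F\,dv$. Then
\begin{equation}\label{H-ineq}
H(F(t))\leq H(F_0)+\int_0^t\bar\nu\Big(\log\frac1e-\frac{\Delta^2}4\Big)\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
We use the parametrization \eqref{omega} of collisions by $\om\in\S^2$, and set
$$
p=\frac{|u\cdot\om|}{2\pi}F(v)F(v_*),\qquad\tilde p=\frac{|u\cdot\om|}{2\pi}F(v')F(v_*').
$$
For fixed $\om$, the map $\mathcal C:(v,v_*)\mapsto(v',v_*')$ is linear with determinant $-e$, and $|(v'-v_*')\cdot\om|=e|u\cdot\om|$. Therefore $P=p/\bar\nu$ and $\tilde P=e^2\tilde p/\bar\nu$ are probability densities on $\R^6\times\S^2$, and $\mathcal C$ pushes $\tilde P$ forward to $P$. Consequently
$$
\|P-\tilde P\|_{L^1}=\|\mathcal C_\#P-P\|_{L^1}\geq\Delta,
$$
and Pinsker's inequality gives
\begin{equation}\label{pinsker}
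\frac12\int p\log\frac{\tilde p}{p}=\bar\nu\log\frac1e-\frac{\bar\nu}2\int P\log\frac P{\tilde P}\leq\bar\nu\Big(\log\frac1e-\frac{\Delta^2}4\Big).
\end{equation}

Suppose first that $F_0$ is bounded and has compact support; it need not be centered. All moments are then locally bounded in time. By \eqref{duhamel} and Lemma \ref{gain-lem}, $F$ is locally bounded in $\dot H^{-1}$, and hence $Q^+(F,F)$ and $F$ are locally bounded in $L^2$. The drift preserves volume, so for $\de\in(0,1]$
$$
\frac d{dt}\int\Big\{F\log(F+\de)+\de\log\Big(1+\frac F\de\Big)\Big\}dv=\frac12\int p\log\frac{(F(v')+\de)(F(v_*')+\de)}{(F(v)+\de)(F(v_*)+\de)} .
$$
The integrand on the right is bounded above by
$$
p\,\{\log(1+F(v'))+\log(1+F(v_*'))+|\log F(v)|+|\log F(v_*)|\},
$$
which is integrable by the $L^2$ and moment bounds. Integrate in time and let $\de\to0$. Fatou's lemma and \eqref{pinsker} give \eqref{H-ineq}.

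A general $F_0$ is approximated by $\min(F_0,n)\mathbf 1_{|v|\leq n}$, normalized to unit mass. The initial entropies converge, and the solutions converge in $C([0,t];L^1_2)$ by Lemma \ref{wp-lem}. Thus $\bar\nu$ and $\Delta$ converge, and $H$ is lower semicontinuous.
\end{proof}

Let $\mathcal M$ be the centered isotropic Gaussian probability measure with $\bar\nu=1$.

\begin{lemma}\label{rig-lem}
Let $e_n\to1$, and let $F_n$ be centered probability measures with $\bar\nu=1$ and $\Delta\to0$, where $\Delta$ is computed with the coefficient $e_n$. Then $F_n\to\mathcal M$ weakly.
\end{lemma}

\begin{proof}
The sequence is tight, since $M_1(F_n)\leq1$. We first check that no first moment is lost at infinity. Let $R\geq16$ and $\Omega=\{|v|\geq R/4,\ |v_*|\geq R/4\}$. Markov's inequality gives $\Gamma_n(\Omega)\leq8/R$, and also $F_n(|v_*|\leq2)\geq1/2$.

Suppose that $|v|\geq R$, $|v_*|\leq2$ and $|\si\cdot v|\leq|v|/2$; the last event has probability $1/2$. For $v_*=0$, both $|v'|$ and $|v_*'|$ are at least $3|v|/8$. As $v'$ and $v_*'$ are $1$-Lipschitz in $v_*$, we get $(v',v_*')\in\Omega$. Also $|u|\geq|v|/2$. Hence
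$$
\frac18\int_{|v|\geq R}|v|\,dF_n\leq\Gamma_n^+(\Omega)\leq\frac8R+\Delta .
$$
Every limit point $F$ is therefore centered, has $\bar\nu=1$, and satisfies $\Gamma=\Gamma^+$ with $e=1$.

For $e=1$, the measure $\Gamma^+$ is invariant under rotations of $v-v_*$ with $v+v_*$ fixed. Dividing by $|u|$ off the diagonal, we see that $F\otimes F$ has the same invariance. So $\hat F(k_1)\hat F(k_2)$ depends only on $k_1+k_2$ and $|k_1-k_2|$. In particular,
$$
\hat F(k_1+k_2)=\hat F(k_1)\hat F(k_2)\quad\text{whenever }k_1\cdot k_2=0 .
$$
The coordinates of $v$ are thus independent in every orthonormal basis. By Bernstein's theorem \cite[Section III.4]{Fe}, two independent random variables whose sum and difference are independent are normal, possibly degenerate, with equal variance. It follows that $F=\mathcal M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{heat-pro}]
Suppose that the statement fails for some $\eta$. Then there are $e_n\to1$, $e_n<1$, and solutions $F_n$ with data in $\CP$ for which \eqref{good} fails at every $t\geq1$. Put $\de_n=(8\log(1/e_n))^{1/4}$.

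\medskip
\noindent\underline{\it Step 1. An interval of small dissipation.}
We claim that for each $n$ there is an interval $I_n=[j,j+1]$, with $j\geq1$ an integer, such that
\begin{equation}\label{window}
\int_{I_n}\bar\nu\Delta^2\,dt\leq\de_n^4\int_{I_n}\bar\nu\,dt .
\end{equation}
By Lemma \ref{wp-lem}, $\bar\nu$ is bounded in time for fixed $n$. If the claim were false, \eqref{H-ineq} would give
$$
H(F_n(t))\leq C_n-\log(1/e_n)\int_1^t\bar\nu\,d\tau,\qquad t\geq1.
$$
Comparison with an exponential density shows that $H\geq-C-3\log M_1\geq-C-3\log\bar\nu$. The upper bound on $H$ thus bounds $\bar\nu$ from below. Then $H\to-\infty$, which contradicts the boundedness of $\bar\nu$.

Let $E_n=\{t\in I_n:\Delta\leq\de_n\}$. By \eqref{window},
\begin{equation}\label{most}
\int_{E_n}\bar\nu\,dt\geq(1-\de_n^2)\int_{I_n}\bar\nu\,dt .
\end{equation}
By Lemma \ref{rig-lem}, the law of $v/\bar\nu(t)$ under $F_n(t)$ tends to $\mathcal M$, uniformly for $t\in E_n$.

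\medskip
\noindent\underline{\it Step 2. The gas is not hot on $E_n$.}
Suppose that $\al\leq\eta$ at times $t_n\in E_n$, along a subsequence. By \eqref{inG}, the profiles $G_n$ at these times belong to $\CG$, so $\bar\nu/\beta$ is bounded above and below. Every limit point of $G_n$ is then a dilate of $\mathcal M$ lying in $\CG$, and hence equals $\mu$. So \eqref{good} holds for large $n$, contrary to our assumption.

Therefore $\beta<1/\eta$ and $\bar\nu\leq C/\eta$ on $E_n$ for large $n$. By \eqref{most}, $\int_{I_n}\bar\nu\,dt$ is bounded. Now \eqref{Q-TV}, \eqref{window} and the Cauchy--Schwarz inequality give
\begin{equation}\label{free}
\int_{I_n}\|Q_{e_n}(F_n,F_n)\|_{L^1}\,dt\to0 .
\end{equation}

\medskip
\noindent\underline{\it Step 3. The drift destroys isotropy.}
Choose $t_n\in E_n$ and put $r_n=\bar\nu(t_n)$. Let $\mathcal M_\tau$ be the image of $\mathcal M$ under $\exp(-\tau A)$. By \eqref{free}, $F_n$ is transported by the drift on $I_n$ up to an error $o(1)$ in $L^1$, and this error is not affected by dilations. Hence the law of $v/r_n$ under $F_n(t)$ is within $o(1)$ of $\mathcal M_{t-t_n}$ in the bounded Lipschitz distance, uniformly for $t\in I_n$. In particular,
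\begin{equation}\label{nu-below}
\bar\nu(t)\geq r_n\iint\min(|u|/r_n,1)\,dF_n\,dF_n\geq cr_n\qquad\text{on }I_n .
\end{equation}

Take any $t_n'\in E_n$ with $t_n'-t_n\to\tau$. Under $F_n(t_n')$, the law of $v/r_n$ tends to $\mathcal M_\tau$, and the law of $v/\bar\nu(t_n')$ tends to $\mathcal M$. So $\mathcal M_\tau$ is a dilate of $\mathcal M$. Since $\det\exp(-\tau A)=1$, the matrix $\exp(-\tau A)$ is orthogonal and $\bar\nu(t_n')/r_n\to1$.

The analytic function $\tau\mapsto\exp(-\tau A^T)\exp(-\tau A)-I$ is not identically zero, by \eqref{A-as}. It thus has finitely many zeros in $[-1,1]$. It follows that $|E_n|\to0$, and that $\bar\nu\leq2r_n$ on $E_n$ for large $n$. Hence $\int_{E_n}\bar\nu\,dt=o(r_n)$. This contradicts \eqref{most} and \eqref{nu-below}.
\end{proof}

\section{Uniqueness and large time behavior}\label{sec-gl}

We first derive the equation for the quantity $\Theta$ in \eqref{Theta}, at times when $G\in\CG$. By Proposition \ref{chi-pro}, the functions $\chi$, $\xi\cdot\na\chi$ and $A\xi\cdot\na\chi$ belong to $X_5$. From \eqref{G-eq}, \eqref{b-eq} and \eqref{chi-def} we have
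$$
\frac d{ds}(\chi,G)=(\chi,Q_e(G,G))-\al(A\xi\cdot\na\chi,G)-b(\xi\cdot\na\chi,G),\qquad
b=\frac\al3(\CL\chi,G)-\vps\kappa(G),
$$
and $d\al/ds=-\al b$. An integration by parts gives $(A\xi\cdot\na\chi,\mu)=3\vho_0$. Therefore
\begin{equation}\label{Th-eq}
\frac{d\Theta}{ds}=\vho_0\al^2-\kappa_0\vps+\CR,
\end{equation}
where
\begin{equation}\label{R-def}
\CR=\frac{\al^2}3(A\xi\cdot\na\chi,G-\mu)-\vps\{\kappa(G)-\kappa_0\}-\frac\al3E(G)+\frac{\al b}3(\chi+\xi\cdot\na\chi,G)
\end{equation}
and $E(G)=(\chi,Q_e(G,G))-(\CL\chi,G)$.

Let $G_1,G_2\in\CG$ have midpoint $g$. Since $|\cdot|^3*g$ is bounded in $X_3$, and by \eqref{polar} and \eqref{T2},
\begin{equation}\label{Lip}
\begin{gathered}
|\kappa(G_1)-\kappa(G_2)|\lesssim\|G_1-G_2\|_*,\qquad |E(\mu)|\lesssim\vps,\\
|E(G_1)-E(G_2)|\leq\|(\CL_{e,g}-\CL)\chi\|_5\,\|G_1-G_2\|_* .
\end{gathered}
\end{equation}
Finally, since $(\xi\cdot A\xi,\mu)=0$,
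\begin{equation}\label{b-bd}
|b|\lesssim\al\|G-\mu\|_*+\vps .
\end{equation}

\subsection{An absorbing set}

\begin{lemma}\label{abs-lem}
There is $C_2>0$ with the following property. For every $\de\in(0,1/2)$, if $\vps>0$ is small enough in terms of $\de$, then every solution with $F_0\in\CP$ satisfies, for all large $s$,
\begin{equation}\label{abs}
G\in\CG,\qquad|\al/\al_*-1|\leq\de,\qquad\|G-\mu\|_*\leq C_2\al_* .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta$ be small and $\vps\leq\min\{\eta^4,\vps(\eta)\}$. Here $\vs$ denotes quantities which tend to zero with $\eta$, uniformly in $\vps$ and in the solution. Put $s=0$ at the time given by Proposition \ref{heat-pro}, and let $h=G-\mu$. Consider the maximal interval starting at $0$ on which $\al\leq2\eta$ and $\|h\|_*\leq\sqrt\eta$. On this interval $G\in\CG$ by \eqref{inG}, and $|B|\lesssim\eta$.

By \eqref{polar}, Proposition \ref{lin-pro} applies to $G$ and $\mu$ with
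$$
(\phi,S)=(\phi,Q_e(\mu,\mu))-(B\xi\cdot\na\phi,\mu),\qquad\|S\|_*\lesssim\al+\vps .
$$
Since $|d\log\al/ds|=|b|\leq\la/2$, we obtain
\begin{equation}\label{h-bd}
\|h(s)\|_*\lesssim\eta\exp(-\la s)+\al(s)+\vps\lesssim\eta .
\end{equation}
This improves the assumed bound on $h$. From \eqref{R-def}, \eqref{Lip}, \eqref{cont}, \eqref{b-bd} and \eqref{h-bd},
$$
|\CR|\lesssim(\al^2+\vps+\vs\al)\|h\|_*+\al\vps\leq\vs(\al^2+\vps)+C\eta^2\exp(-\la s).
$$
Put $z=\exp(-\Theta)$. Since $(\chi,\mu)=0$, we have $z=\al(1+O(\eta^2))$, and \eqref{Th-eq} becomes
\begin{equation}\label{z-eq}
\Big|\frac d{ds}\log z-\vho_0(\al_*^2-z^2)\Big|\leq\vs(z^2+\al_*^2)+C\eta^2\exp(-\la s).
\end{equation}
As $\al_*\lesssim\eta^2$, we have $d\log z/ds\leq C\eta^2\exp(-\la s)$ whenever $z\geq\eta$. Hence $z\leq\eta(1+O(\eta^2))$, which improves the assumed bound on $\al$. The interval is therefore $[0,\infty)$.

For large $s$, the last term in \eqref{z-eq} is below $\eta\al_*^2$. Comparison with the logistic equation then gives $\limsup_{s\to\infty}|z/\al_*-1|\leq\vs$. Choose $\eta$ small in terms of $\de$. The last bound in \eqref{abs} follows from \eqref{h-bd}.
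\end{proof}

\subsection{Contraction}

\begin{lemma}\label{con-lem}
Let $\de$ and $\vps$ be small, and let $(\al_i,G_i)$, $i=1,2$, be two solutions of \eqref{G-eq}--\eqref{b-eq} which satisfy \eqref{abs} for all $s\geq0$. Put $h=G_1-G_2$ and $d=\Theta_1-\Theta_2$. Then
\begin{equation}\label{contr}
|\al_1-\al_2|+\al_*|d|+\|h\|_*\leq C\exp\big(-\tfrac32\kappa_0\vps s\big)\big(\al_*|d(0)|+\|h(0)\|_*\big).
\end{equation}
\end{lemma}

\begin{proof}
Now $\vs$ denotes quantities which tend to zero with $\de+\vps$. Recall that $\vps$ is a fixed multiple of $\al_*^2$. By \eqref{Theta} and \eqref{abs},
$$
\log(\al_2/\al_1)=d+O(\al_*\|h\|_*+\al_*|\al_1-\al_2|).
$$
It follows that
\begin{equation}\label{dal}
\log(\al_2/\al_1)=d+O(\al_*\|h\|_*+\al_*^2|d|),\qquad|\al_1-\al_2|\lesssim\al_*|d|+\al_*^2\|h\|_* .
\end{equation}
From \eqref{b-eq}, \eqref{Lip} and \eqref{b-bd} we then get
\begin{equation}\label{db}
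|b_i|\lesssim\al_*^2,\qquad|b_1-b_2|\lesssim\al_*\|h\|_*+\al_*^2|d| .
\end{equation}
Apply Proposition \ref{lin-pro} with $B=B_1$ and $(\phi,S)=-((B_1-B_2)\xi\cdot\na\phi,G_2)$. Since $G_2\in\CG$, we have $\|S\|_*\lesssim|B_1-B_2|\lesssim\al_*(|d|+\|h\|_*)$. Thus
\begin{equation}\label{h-int}
\|h(s)\|_*\lesssim\exp(-\la s)\|h(0)\|_*+\al_*\int_0^s\exp(-\la(s-\tau))(|d|+\|h\|_*)\,d\tau .
\end{equation}

Next we subtract the two equations \eqref{Th-eq}. By the mean value theorem and \eqref{dal},
$$
\vho_0(\al_1^2-\al_2^2)=-(2+O(\de))\kappa_0\vps\log(\al_2/\al_1)=-2\kappa_0\vps d+O\big(\vs\al_*^2|d|+\al_*^3\|h\|_*\big).
$$
By \eqref{Lip} and \eqref{cont}, we have $|E(G_i)|\leq\vs\al_*$ and $|E(G_1)-E(G_2)|\leq\vs\|h\|_*$. The differences of the four terms in \eqref{R-def} are bounded respectively, up to a constant, by
\begin{gather*}
\al_*^2(|\al_1-\al_2|+\|h\|_*),\qquad\al_*^2\|h\|_*,\qquad\vs\al_*(|\al_1-\al_2|+\|h\|_*),\\
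\al_*^2|\al_1-\al_2|+\al_*|b_1-b_2|+\al_*^3\|h\|_* .
\end{gather*}
Using \eqref{dal} and \eqref{db}, we arrive at
\begin{equation}\label{d-ineq}
\frac{d}{ds}|d|\leq-\frac74\kappa_0\vps|d|+\vs\al_*\|h\|_*\quad\text{a.e.}
\end{equation}

Let $d^*$ and $h^*$ be the suprema of $\exp(\frac32\kappa_0\vps s)|d|$ and $\exp(\frac32\kappa_0\vps s)\|h\|_*$ over an arbitrary bounded interval $[0,s_1]$. Then \eqref{d-ineq} and \eqref{h-int} give
$$
\al_*d^*\leq\al_*|d(0)|+\vs h^*,\qquad h^*\lesssim\|h(0)\|_*+\al_*d^*+\al_*h^* .
$$
For small $\vs$ and $\al_*$, these two inequalities and \eqref{dal} imply \eqref{contr}.
\end{proof}

\subsection{Proof of Theorem \ref{mth}}
Fix $\de$ small enough for Lemma \ref{con-lem}, and then take $\vps$ small.

\medskip
\noindent\underline{\it Step 1. The limit and the exponential rate.}
Let $F_0\in\CP$. By Lemma \ref{abs-lem} we may shift $s$ so that \eqref{abs} holds for $s\geq0$. Apply \eqref{contr} to the solution and to its translates in $s$. The initial differences are uniformly bounded, so $(\al,G)$ converges to a limit $(\al_e,G_e)$ which satisfies \eqref{abs}, and
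$$
|\al(s)-\al_e|+\|G(s)-G_e\|_*\leq C\exp(-\tfrac32\kappa_0\vps s).
$$
By \eqref{contr} again, the limit does not depend on $F_0$.

The derivatives in $s$ of $\log\beta$ and of $(\phi,G)$, for $\phi\in C_c^\infty$, converge by \eqref{G-eq} and \eqref{b-eq}. Their limits must be zero. Hence $b=0$ at $(\al_e,G_e)$, and the corresponding measure $F_e$, of temperature $\theta_e=\al_e^{-2}$, is a steady solution of \eqref{F-eq}.

Since $ds/dt\geq2/(3\al_*)$ and $\kappa_0\vps/\al_*=\sqrt{\vho_0\kappa_0\vps}$, we obtain \eqref{decay} for large $t$. For the remaining $t\geq1$ it follows from the moment bounds of Lemma \ref{wp-lem}.

\medskip
\noindent\underline{\it Step 2. Strong convergence and uniqueness.}
By \eqref{nu-low} and \eqref{abs}, there is $t_0\geq1$ such that $\nu_F\geq c/\al_*\geq2|A|$ for $t\geq t_0$. The propagator $U(t,\tau)$ of \eqref{duhamel} then decays exponentially in $L^1$ and in $L^2$. By \eqref{U-bd}, it also decays exponentially in $\dot H^{-1}$ on nonnegative measures. Split $F=F^0+F^1+F^2$, where
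\begin{gather*}
F^0(t)=U(t,t_0)F(t_0),\qquad F^1(t)=\int_{t_0}^tU(t,\tau)Q^+(F,F^0)\,d\tau,\\
F^2(t)=\int_{t_0}^tU(t,\tau)Q^+(F,F-F^0)\,d\tau .
\end{gather*}
All three parts are nonnegative, and $M_8(F)$ is bounded. Hence $F^0$, and then $F^1$, tend to zero in $L^1_1$. By \eqref{duhamel} and Lemma \ref{gain-lem}, $F-F^0$ is bounded in $\dot H^{-1}$, and therefore $F^2$ is bounded in $L^2$. Since $F^2\to F_e$ weakly, we get $F_e\in L^2$, and so $F_e\in\CP$.

The Fourier transforms of $F^2$ converge pointwise to that of $F_e$, and they are bounded in $L^2\cap L^\infty$. Thus $F^2\to F_e$ in $\dot H^{-1}$. By Lemma \ref{gain-lem},
$$
Q^+(F,F^2)=Q^+(F,F^2-F_e)+\int Q^+(\de_v,F_e)\,F(dv)\to Q^+(F_e,F_e)\quad\text{in }L^2 .
$$
With the moment bounds, it follows that $Q^+(F,F)\to Q^+(F_e,F_e)$ in $L^1$. Also $\nu_F-\nu_{F_e}\to0$ uniformly. The identity
$$
F(t)-F_e=U(t,t_0)(F(t_0)-F_e)+\int_{t_0}^tU(t,\tau)\big\{Q^+(F,F)-Q^+(F_e,F_e)-(\nu_F-\nu_{F_e})F_e\big\}\,d\tau
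$$
now shows that $F(t)\to F_e$ in $L^1$. This proves (ii). A steady solution in $\CP$ is its own limit, so it equals $F_e$.

Suppose next that $A$ is nilpotent, and let $F\neq\de_0$ be a steady centered probability measure with finite third moment. Then $\nu_F\geq\bar\nu/2>0$, and \eqref{duhamel} gives $F=\int_0^\infty U(\tau,0)Q^+(F,F)\,d\tau$. As $|\exp(\tau A)|$ grows only polynomially, \eqref{U-bd} and Lemma \ref{gain-lem} show first that $F\in\dot H^{-1}$, and then that $F\in L^2$. Hence $F\in\CP$ and $F=F_e$. This proves (i).

\medskip
\noindent\underline{\it Step 3. The elastic limit.}
The number $\de$ in Lemma \ref{abs-lem} is arbitrary, so $\al_e/\al_*\to1$ as $e\to1$. This is the first formula in \eqref{expansion}.

Let $\psi$ be as in (iii), and let $\phi$ solve $-\CL\phi=(I-\Pi)\psi$ as in Proposition \ref{chi-pro}. Since $b=0$, the steady equation gives
$$
(\phi,Q_e(G_e,G_e))=\al_e(A\xi\cdot\na\phi,G_e).
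$$
We have $\|G_e-\mu\|_*\lesssim\sqrt\vps$. By \eqref{polar}, \eqref{T2} and \eqref{cont}, the left side is
$$
(\CL\phi,G_e-\mu)+o(\sqrt\vps)=-(\psi,G_e-\mu)+o(\sqrt\vps).
$$
The right side is $\al_e(\phi\,\xi\cdot A\xi,\mu)+O(\vps)$, and $(\phi\,\xi\cdot A\xi,\mu)=(\psi\chi,\mu)$ because $\CL$ is self-adjoint. This proves (iii). The dependence of $e_0$ on $A/|A|$ alone follows from the scaling noted after the statement of the theorem. \qed

\section{Appendix}\label{sec-app}

We collect here the estimates on single collisions, on the Cauchy problem and on the gain operator. Inequality \eqref{povzner} is a form of Povzner's inequality; sharper versions are in \cite{BGP}.

\begin{lemma}\label{geo-lem}
There is $\ga<1$ such that, for $e\in[1/2,1]$, $v\neq v_*$, $|n|=1$ and $\pa_n=n\cdot\na_v$,
\begin{equation}\label{cubes}
|\pa_nv'|\leq1,\qquad|\pa_nv_*'|\leq1,\qquad\E\{|\pa_nv'|^3+|\pa_nv_*'|^3\}\leq\ga .
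\end{equation}
Moreover, for $k\geq3$,
\begin{equation}\label{povzner}
\E\{|v'|^k+|v_*'|^k\}\leq\ga(|v|^k+|v_*|^k)+C_k(|v|^{k-1}|v_*|+|v||v_*|^{k-1}).
\end{equation}
\end{lemma}

\begin{proof}
With $y=n\cdot u/|u|\in[-1,1]$, we have $\pa_nv'=(1-a)n+ay\si$ and $\pa_nv_*'=a(n-y\si)$. Both vectors have length at most one, since $a\leq1/2$. Furthermore,
$$
\E\{|\pa_nv'|^2+|\pa_nv_*'|^2\}=(1-a)^2+a^2+2a^2y^2\leq1-2a(1-2a)\leq1 .
$$
For almost every $\si$ we have $0<|\pa_nv_*'|<1$, so the mean of the cubes is strictly less than one. That mean is continuous in $(a,y)\in[3/8,1/2]\times[-1,1]$, which gives \eqref{cubes}.

If $v_*=0$ and $n=v/|v|$, then $v'=|v|\pa_nv'$ and $v_*'=|v|\pa_nv_*'$. So \eqref{povzner} holds in this case. For $|v_*|\leq|v|$ it follows because $v'$ and $v_*'$ are $1$-Lipschitz in $v_*$. The remaining case is symmetric.
\end{proof}

The well-posedness in the next lemma is proved in the usual way; see \cite{MMR} for the case $A=0$.

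\begin{lemma}\label{wp-lem}
Let $F_0\in L^1_3$ be a probability density. Then \eqref{F-eq} has a unique nonnegative solution $F\in C([0,\infty);L^1_2)$ with $M_3$ locally bounded. Higher moments of $F_0$ are propagated. On sets where $M_3(F_0)$ is bounded, $F$ depends continuously on $F_0\in L^1_2$, locally uniformly in time.

If $F_0$ is centered and $\vps>0$, then $\sup_t\theta(t)<\infty$. If moreover $\vps$ is small enough, depending only on $\ga$ and $C_8$, then
\begin{equation}\label{M8}
M_8\leq CM_2(1+M_2)^3\qquad\text{for }t\geq1,
\end{equation}
with $C$ independent of $F_0$ and $e$. In particular \eqref{inG} holds.
\end{lemma}

\begin{proof}
Inequality \eqref{povzner} and the bounds $\big||v|-|v_*|\big|\leq|u|\leq|v|+|v_*|$ give, for $k\geq3$,
\begin{equation}\label{Mk}
M_k'\leq C(1+M_1)M_k-(1-\ga)M_{k+1},\qquad M_2'\leq CM_2 .
\end{equation}
For two solutions, put $h=F-\tilde F$. Since $w^2(v')+w^2(v_*')\leq w^2(v)+w^2(v_*)$, we have
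\begin{equation}\label{stab}
\frac d{dt}\|h\|_{L^1_2}\leq C\|h\|_{L^1_2}+\iint|u|\,w^2(v_*)|h(v)|(F+\tilde F)(v_*)\leq C\big(1+M_3(F+\tilde F)\big)\|h\|_{L^1_2}.
\end{equation}
This gives uniqueness and continuous dependence.

For compactly supported data, replace the rate $|u|$ by $\min(|u|,n)$ and solve by contraction in $L^1$. Inequality \eqref{Mk} without its negative term holds uniformly in $n$. The computation leading to \eqref{stab} then shows that the approximations form a Cauchy sequence. General data are reached by density.

Now let $F_0$ be centered, which is preserved in time. Jensen's inequality gives $M_3\leq\iint|u|^3\,dF\,dF\leq8M_3$, so
$$
-CM_2-\vps M_3\leq M_2'\leq CM_2-\tfrac18\vps M_2^{3/2}.
$$
Thus $M_2$ is bounded. To prove \eqref{M8} we may assume, by approximation, that all moments are finite. Put $q=M_8M_2^{-1}(1+M_2)^{-3}$. By \eqref{Mk},
$$
(\log q)'\leq C(1+M_2)^{1/2}-(1-\ga)\frac{M_9}{M_8}+4\vps\frac{M_3}{M_2}.
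$$
The moments are log-convex in their order. Hence $M_3/M_2\leq M_9/M_8$ and $M_9/M_8\geq(M_8/M_2)^{1/6}=q^{1/6}(1+M_2)^{1/2}$. If $8\vps\leq1-\ga$, we obtain
$$
(\log q)'\leq(1+M_2)^{1/2}(C-cq^{1/6}).
$$
This forces $q\leq C$ for $t\geq1$, whatever the value of $q(0)$.
\end{proof}

Solutions, including steady solutions which are measures, satisfy Duhamel's formula
\begin{equation}\label{duhamel}
F(t)=U(t,t_0)F(t_0)+\int_{t_0}^tU(t,\tau)Q^+(F,F)(\tau)\,d\tau .
\end{equation}
Here $U(t,\tau)$ transports mass along $\dot v=-Av$ and damps it at the rate $\nu_F$. The square of the $\dot H^{-1}$ norm of $g$ is a constant multiple of $\iint|v-v_*|^{-1}\,dg\,dg$, so this norm is monotone on nonnegative measures. Consequently, if $\nu_F\geq\nu_0\geq0$ and $g\geq0$, then
\begin{equation}\label{U-bd}
\begin{aligned}
\|U(t,\tau)g\|_{L^p}&\leq\exp(-\nu_0(t-\tau))\|g\|_{L^p},\qquad p=1,2,\\
\|U(t,\tau)g\|_{\dot H^{-1}}&\leq\exp(-\nu_0(t-\tau))\,|\exp((t-\tau)A)|^{1/2}\|g\|_{\dot H^{-1}} .
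\end{aligned}
\end{equation}

The substitution $\si=u/|u|-2(u\cdot\om)\om/|u|$ gives the second standard parametrization of collisions:
\begin{equation}\label{omega}
v'=v-2a(u\cdot\om)\om,\qquad v_*'=v_*+2a(u\cdot\om)\om,\qquad|u|\,\E\{\cdot\}=\frac1{2\pi}\int_{\S^2}|u\cdot\om|\{\cdot\}\,d\om .
\end{equation}
The last lemma rests on Carleman's representation of the gain term \cite{Ca}.

\begin{lemma}\label{gain-lem}
Let $f$ be a probability measure and $g$ a finite signed measure, both with finite first moment. Then
$$
\|Q^+(f,f)\|_{\dot H^{-1}}\lesssim1+M_1(f),\qquad\|Q^+(f,g)\|_{L^2}\lesssim\|g\|_{\dot H^{-1}} .
$$
If $g\in\dot H^{-1}$, the map $v\mapsto Q^+(\de_v,g)\in L^2$ is bounded and continuous.
\end{lemma}

\begin{proof}
Given $(v,v_*)$, the velocity $v'$ is uniformly distributed on a sphere of radius $a|u|$. The Fourier transform of $Q^+(f,f)$ at the frequency $k$ is therefore bounded by $\min\{2M_1(f),(a|k|)^{-1}\}$. This gives the first estimate.

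Let $Rg(\om,\cdot)$ be the image of $g$ under $v_*\mapsto v_*\cdot\om$. By \eqref{omega},
$$
(\phi,Q^+(\de_0,g))=\frac1\pi\int_{\S^2}\int_0^\infty r\,Rg(\om,r)\,\phi(2ar\om)\,dr\,d\om .
$$
So $Q^+(\de_0,g)$ has the density $(4\pi a^2|v|)^{-1}Rg(v/|v|,|v|/(2a))$. The Fourier transform of $Rg(\om,\cdot)$ is the restriction of $\hat g$ to the line $\R\om$. Plancherel's theorem then gives
$$
\|Q^+(\de_0,g)\|_{L^2}^2\lesssim\int_{\S^2}\int_\R|Rg(\om,r)|^2\,dr\,d\om\lesssim\int_{\R^3}\frac{|\hat g(k)|^2}{|k|^2}\,dk .
$$
Now $Q^+(\de_v,g)$ is a translate of $Q^+(\de_0,g(\cdot+v))$, and translations act continuously and isometrically on $L^2$ and on $\dot H^{-1}$. This proves the last assertion. The second estimate follows by integrating against $f(dv)$.
\end{proof}

\end{document}
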